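\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Lagrangian orbits of semisimple groups]{Homogeneous Lagrangian submanifolds of complex projective spaces: the semisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

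\begin{abstract}
We classify, up to castling, the Lagrangian orbits of all compact semisimple groups in complex projective spaces. Equivalently, we classify the stable representations of semisimple groups with one-dimensional quotient.
\end{abstract}

\maketitle

\section{Introduction}

Real hypersurfaces, complex submanifolds and Lagrangian submanifolds are the basic kinds of CR submanifolds of a complex space form. Homogeneous examples of the first two kinds are well understood, but the Lagrangian ones are not. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and P\'erez-Barral~\cite{DDP} determined the CR orbits in $\C H^n$ of subgroups of the solvable Iwasawa group, extending work of Hashinaga and Kajigaya~\cite{HK}. They point out that the Lagrangian problem is open even in $\C P^n$ once the group is not simple.

Bedulli and Gori~\cite{BG} showed that a compact group has a Lagrangian orbit in $\C P^n$ exactly when its complexification has an open Stein orbit. They settled the case of simple groups by means of the tables of prehomogeneous vector spaces of Sato and Kimura~\cite{SK,Ki}. Petrecca and Podest\`a~\cite{PP} obtained further examples by castling. For general semisimple groups the obstacle is that the representation may be reducible. The available classifications then restrict the number of simple factors, as in~\cite{KKIY}, or assume parabolic type, as in~\cite{Ru}.

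\medskip
In this article we solve the problem for all semisimple groups. Let $G$ be a connected complex semisimple group. We call a $G$-module $V$ \emph{Lagrangian} if its generic orbits have codimension one and reductive stabilizers. Its invariants are then generated by one polynomial $\Delta$. After adding scalars, these are Rubenthaler's $1$-irreducible regular prehomogeneous vector spaces~\cite{Ru}. Two Lagrangian modules are \emph{equivalent} if they are connected by isomorphisms of linear groups and the following moves, where $F$, $W$ are $G$-modules and $f=\dim F$.
\begin{itemize}
\item[(C)] \emph{Castling}, for $1\le m<f$:
\[(G\times\SL_m,\ F\otimes\C^m\oplus W)\leftrightarrow(G\times\SL_{f-m},\ F^*\otimes\C^{f-m}\oplus W).\]
\item[(S)] \emph{Symplectic castling}, for $f=2m+1$:
\[(G\times\Sp_{2m},\ F\otimes\C^{2m}\oplus W)\leftrightarrow(G,\ \Lambda^2F\oplus W).\]
\item[(E)] Passing to a larger or smaller group with the same invariants.
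\end{itemize}
The moves (C) and (S) are classical. They amount to dividing out generically free actions, so they preserve generic stabilizers and the codimension of generic orbits.

\begin{thmA}
A module of a connected semisimple group is Lagrangian if and only if it is equivalent to one of the following:
\begin{enumerate}[\rm (i)]
\item an irreducible module in Table~\ref{table};
\item $\C^m\otimes\C^2\otimes(\C^{2m-1})^*\oplus\C^{2m-1}$ for $\SL_m\times\SL_2\times\SL_{2m-1}$, $m\geq3$;
\item $\Lambda^2\C^5\otimes(\C^9)^*\oplus\C^9$ for $\SL_5\times\SL_9$;
\item $\C^{16}\otimes(\C^{15})^*\oplus\C^{15}$ for $\Spin_{10}\times\SL_{15}$;
\item $\Lambda^2\C^5\otimes\C^2\oplus\C^5\otimes\C^2$ for $\SL_5\times\SL_2\times\SL_2$, with one $\SL_2$ acting on each summand.
\end{enumerate}
\end{thmA}

\begin{table}[ht]\small
\begin{tabular}{ll|ll}
$\SL_m\times\SL_m$ & $\C^m\otimes\C^m$ & $\SL_3\times\SL_2$ & $S^2\C^3\otimes\C^2$\\
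$\SL_m$ & $S^2\C^m$ & $\SL_3\times\SL_3\times\SL_2$ & $\C^3\otimes\C^3\otimes\C^2$\\
$\SL_{2m}$ & $\Lambda^2\C^{2m}$ & $\SL_6\times\SL_2$ & $\Lambda^2\C^6\otimes\C^2$\\
$\SO_n\times\SL_m$, $n\ge\max(3,2m)$ & $\C^n\otimes\C^m$ & $\SL_5\times\SL_m$, $m=3,4$ & $\Lambda^2\C^5\otimes\C^m$\\
$\Sp_{2n}\times\SL_{2m}$, $n\ge2m$ & $\C^{2n}\otimes\C^{2m}$ & $\Spin_{10}\times\SL_m$, $m=2,3$ & $\C^{16}\otimes\C^m$\\
$\SL_2$ & $S^3\C^2$ & $\Spin_{12}$, $\Spin_{14}$ & $\C^{32}$, $\C^{64}$\\
$\SL_m$, $m=6,7,8$ & $\Lambda^3\C^m$ & $\mathsf E_6\times\SL_m$, $m=1,2$ & $\C^{27}\otimes\C^m$\\
$\Sp_6$ & $\Lambda^3_0\C^6$ & $\mathsf E_7$ & $\C^{56}$
\end{tabular}
\caption{The regular list of Sato and Kimura, up to the move (E).}\label{table}
\end{table}

The point of the theorem is the completeness of the list; the modules (iii) and (iv), for instance, already occur in~\cite{KKIY}. Given a Lagrangian module, choose a Hermitian norm invariant under a maximal compact subgroup. Let $L(V)\subset P(V)$ be the set where $|\Delta(v)|/\|v\|^{\deg\Delta}$ is maximal. We say that $L(V')$ is a \emph{castling transform} of $L(V)$ if $V$ and $V'$ are related by (C) or (S).

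\begin{thmB}
For a submanifold $L$ of $\C P^n$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $L$ is a Lagrangian orbit of a compact connected semisimple group of isometries;
\item $L$ is a compact connected homogeneous Lagrangian submanifold with $b_1(L)=0$;
\item up to congruence, $L$ is obtained by finitely many castling transforms from $L(V)$, where $V$ is one of the modules {\rm(i)--(v)}.
\end{enumerate}
\end{thmB}

\begin{corC}
The compact connected homogeneous Lagrangian submanifolds of $\C H^{n+1}$ or $\C^{n+1}$ with $b_1=1$ are the preimages of the submanifolds in Theorem~B under the Hopf maps of geodesic spheres.
\end{corC}

We do not treat Lagrangian orbits in $\C P^n$ with $b_1>0$, nor possible equivalences between members of the list.

For irreducible modules, Sato and Kimura castle until the dimension is minimal. In the reducible case a factor $\SL(X)$ may act through both $X$ and $X^*$, and then it cannot be castled. We therefore pass to $V\oplus V^*$ and use the reflections of Nakajima and Maffei~\cite{Na,Ma}, in the spirit of Crawley-Boevey's reduction for quivers~\cite{CB}. The main new step is to control these reflections by a grading, which detects when they can be replaced by castlings (Lemmas~\ref{local} and~\ref{pure}).

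Section~2 contains the examples and the formalism of reflections. Theorem~A is proved in Section~3, and its geometric consequences in Section~4.

\section{Preliminaries}

A lower case letter denotes the dimension of the vector space named by the corresponding capital. From now on the semisimple group is called $G_s$.

\subsection{Lagrangian modules}
Let $V$ be Lagrangian. By Matsushima's criterion the open orbit of $\C^*\times G_s$ is affine, so it equals $\Omega=\{\Delta\ne0\}$. Conversely, suppose that a connected reductive group has an open orbit whose complement is an irreducible hypersurface. Then the module is Lagrangian for its derived group. Since $\Omega$ is one orbit,
\begin{equation}\label{proper}
\text{no proper submodule of $V$ has a nonconstant invariant.}
\end{equation}

\begin{lemma}\label{polar}
Let $N\subset\GL(V)$ be a connected normal subgroup of a reductive group that is transitive on $\Omega$. If the stabilizers $\g n_v$, $v\in\Omega$, are nonzero, then $V^N=0$ and the centralizer of $N$ preserves $\Omega$.
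\end{lemma}
\begin{proof}
The subalgebra $\g n_v$ is reductive, so the trace form defines a projection $\pi_v\colon\g n\to\g n_v$. The map $v\mapsto\pi_v$ is regular on $\Omega$ and homogeneous of degree zero. It is not constant, since $\g n_v$ cannot annihilate all of $\Omega$. Hence its polar set is $\{\Delta=0\}$. As a rational map it is invariant under the centralizer of $N$ and under translations by $V^N$.
\end{proof}

\begin{lemma}\label{double}
A Lagrangian $\SL(X)\times\SL(Y)$-module of the form $X\otimes Y\oplus X'\otimes Y'$, with $X'\in\{X,X^*\}$ and $Y'\in\{Y,Y^*\}$, is equivalent to an irreducible one.
\end{lemma}
\begin{proof}
If the summands are isomorphic, adjoin their centralizer $\SL_2$. If they are dual, $\Delta$ is a quadratic form. Otherwise we may write $V=X\otimes(Y\oplus Y^*)$, and $x\le2y$ because $\SL(X)$ has invariants. The Gram determinant is then an invariant of $\SL(X)\times\SO(Y\oplus Y^*)$.
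\end{proof}

We use the following consequences of~\cite[\S7]{SK}. An irreducible Lagrangian module is equivalent to one in Table~\ref{table}. If a simple irreducible group $G_1\subsetneq\SL(U)$ preserves no divisor in the Grassmannian $\mathrm{Gr}(k,U)$, $0<k\le u/2$, then
\begin{equation}\label{grass}
\begin{gathered}
G_1=\Sp(U),\ k\text{ odd};\quad\text{or}\quad G_1=\Spin_{10},\ u=16,\ k=1;\\
\text{or}\quad G_1=\SL_n,\ U=\Lambda^2\C^n,\ n\ge5\text{ odd},\ k\le2 .
\end{gathered}
\end{equation}
Recall also that $\dim G_1\le u(u-1)/2$ unless $G_1=\Sp(U)$.

\subsection{The reducible examples}\label{examples}
The modules (ii)--(iv) have the form $\Hom(X,U)\oplus X$ with $x=u-1$. Outside codimension two this is a principal $\GL(X)\times\C^*$-bundle over
\[\{([\xi],[\eta])\in P(U)\times P(U^*):\langle\xi,\eta\rangle=0\}.\]
There is a quadratic covariant $\xi\mapsto\xi^2$ with values in the cone of highest weight vectors of $\Lambda^2\C^m$, $\Lambda^4\C^5$ or $\C^{10}$, respectively. If $\langle\xi^2,\eta^2\rangle\ne0$, the stabilizer of $([\xi^2],[\eta^2])$ is a Levi subgroup. It acts as $\C^*\cdot\SO(U_0)$ on a subspace $U_0\subset U$ of dimension $4$, $6$ or $8$, and $\xi\in U_0$, $\eta\in U_0^*$ are orthogonal and not isotropic. So the affine set $\langle\xi^2,\eta^2\rangle\ne0$ is one orbit. The center of the Levi subgroup multiplies $\xi$ and $\eta$ by inverse scalars. Hence all invariants have bidegree $(d,d)$, and the complement of the orbit is irreducible. Thus these modules are Lagrangian.

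Let $n=2m+1\ge5$. By the Kronecker normal form, a generic pencil in $\Lambda^2\C^n$ lies in $C_1\otimes C_0$, where $\C^n=C_1\oplus C_0$. Its stabilizer has a Levi factor locally isomorphic to $\C^*\times\SL_2$, with $C_1=S^m\C^2$ and $C_0=S^{m-1}\C^2$. The unipotent radical is $S^{2m-1}\C^2\subset\Hom(C_1,C_0)$. Its orbits in $\C^n$ and $(\C^n)^*$ have dimension at most $m+1<2m$. Hence the stabilizer in $\SL_n$ of two generic bivectors and at most one vector or covector is not reductive.

For $n=5$, a generic plane in $\C^5$ projects to a pencil of binary quadrics in $C_1$. If the resultant of that pencil is nonzero, the unipotent radical is simply transitive on its lifts. So (v) has an open orbit with toral stabilizer. This stabilizer contains the center of the Levi factor, which acts nontrivially on the determinant of the plane. Hence there is only one basic invariant, and (v) is Lagrangian.

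The analogous module with a plane in $(\C^5)^*$ is not Lagrangian. Indeed, the planes mapping onto $C_0^*$ form the complement of an invariant divisor, and the one fixed by the Levi factor is not in an open orbit.

\subsection{Vertices, states and reflections}
Decompose $V=V_1\oplus\dots\oplus V_r$ into irreducible \emph{summands}. We call the simple factors $G_j$ of $G_s$ \emph{vertices}, and the tensor factors of the summands their \emph{occurrences}. A vertex is \emph{plain} if $G_j=\SL(X_j)$ and all its occurrences are $X_j$ or $X_j^*$. We also allow plain vertices with $x_j=1$. By~\eqref{proper}, any two summands are linked by a chain of common vertices of dimension at least two. Put
\[G=\prod_{j\text{ plain}}\GL(X_j)\times\prod_{j\text{ not plain}}G_j\times(\C^*)^r ,\]
and let $\mu$ be the moment map of $G$ on the complex symplectic space $\VV=V\oplus V^*$.

A \emph{state} consists of such a module (not necessarily Lagrangian), a character $\chi$ of $G$, a point $p\in\mu^{-1}(0)$ with stabilizer $H$, and a cocharacter $\gamma$ of $G$, such that:
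\begin{enumerate}[(P1)]
\item $G\cdot p$ is a complex Lagrangian submanifold, closed in the $\chi$-semistable locus;
\item the characters trivial on $H^\circ$ are the rational multiples of $\chi$;
\item $\gamma(t)p=tp$, $\gamma$ commutes with $H$, and its weights on $\VV$ are odd.
\end{enumerate}
A Lagrangian module has an \emph{initial state}: $p=(v,0)$ with $v\in\Omega$, $\gamma(t)$ is multiplication by $t$ on $V$, and $\chi=\det_V$. Here $\chi$ is a positive multiple of the character of $\Delta$, because $V\cong\g g/\g h$ is self-dual under $H$.

By (P1), $H$ is reductive and $G\cdot p$ is open in $\mu^{-1}(0)$. Moreover, the orbit of $p$ under a normal subgroup of $G$ contained in $\ker\chi$ is closed. By (P2), the characters $\det_{V_i}$ map $H$ onto a group of dimension $r-1$, whence
\begin{equation}\label{dim}
\dim V-\dim G_s=1-\dim(H\cap G_s).
\end{equation}
We call the weights of $\gamma$ \emph{degrees}. A vertex is \emph{pure} if the component of $\gamma$ at it is central.

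For a plain vertex $j$ write
\[\VV=\Hom(X_j,F_j)\oplus\Hom(F_j,X_j)\oplus\mathbb W,\qquad p=(a_j,b_j,w),\]
so that $b_ja_j=0$. Let $\chi=\det^{\theta_j}$ on $\GL(X_j)$, and suppose $\theta_j\ne0$. According to the sign of $\theta_j$, semistability makes $a_j$ injective or $b_j$ surjective. In the first case the \emph{reflection} at $j$ replaces $X_j$ by $X_j'=F_j/\im a_j$. The map $b_j'$ is the projection, and $a_j'$ is defined by $a_j'b_j'=a_jb_j$. We grade $X'_j$ so that $b_j'$ has degree one, and we transport characters using $\det X_j\otimes\det X'_j=\det F_j$. The second case is dual.

The symplectic reductions of $\VV$ by $\GL(X_j)$ and of $\VV'$ by $\GL(X_j')$ are the same polarized variety $T^*\mathrm{Gr}(x_j,F_j)\times\mathbb W$. Hence reflections preserve stabilizers and take states to states. They are equivariant for any group acting on the other tensor factors. Suppose that the state is initial and that all occurrences of $j$ are of the same kind. Then $\theta_j\ne0$ and $x_j\le f_j$, and for $x_j<f_j$ the reflection is just castling at $j$.

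A \emph{quiver set} is a set $J$ of plain vertices of which each summand contains at most two. The product of the other factors of a summand is its \emph{multiplicity space} $U$. We put $N_J=\prod_{j\in J}\GL(X_j)$. Counting a summand as $u$ edges gives a graph on $J$, with Weyl group $W_J$. Reflections are involutive and satisfy the braid relations~\cite{Ma,SY}, so the result of a sequence of reflections in $J$ depends only on its class in $W_J$.

If every summand has the form $\Hom(X_j,X_k)\otimes U$, then $V$ is the representation space of a quiver. The point $p$ is then a module over its preprojective algebra, and reflections are the usual reflection functors. They preserve direct summands and the homomorphisms between them, and they act on dimension vectors and on $\theta$ by simple reflections. We write $\langle\ ,\ \rangle$ for the Euler form, $q$ for its quadratic form, and
\[(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle,\qquad\{\alpha,\beta\}=\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle .\]
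In an initial state with dimension vector $\alpha$ we have $\theta=\pm\{\alpha,\cdot\}$. Simple roots are denoted by $e_j$ and the dual basis by $\omega_j$.

\section{Proof of Theorem A}

The listed modules are Lagrangian by Section~2. For the converse we reflect until a suitable dimension is minimal, and then we determine the possible outcomes.

\subsection{Cores}
If $\theta_j=0$, the $\GL(X_j)$-orbit of $p$ is closed, so $X_j=X_j^0\oplus X_j^1$ with $X_j^0=\im b_j$ and $X_j^1=\ker a_j$. We call $j$ \emph{padded} if $\theta_j=0$ and $X_j^1\ne0$. The \emph{core} $V^0$ is obtained by replacing $X_j$ by $X_j^0$ at all padded vertices, and a superscript $0$ refers to it. We have $H=H^0\times\prod\GL(X_j^1)$. Taking fixed points of $\prod\GL(X_j^1)$ shows that $G^0\cdot p$ is Lagrangian in $\VV^0$. A plain vertex is \emph{large} if $f_j^0\ge2x_j^0$, and \emph{small} otherwise.

\begin{lemma}\label{core}
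{\rm(a)} If $j$ is padded, then $0\to X_j^0\to F_j\to X_j^0\to0$ is exact. No summand contains two padded vertices.

{\rm(b)} Let $k$ be small, and let $D$ consist of $k$ and the padded vertices sharing a summand with it. In such a common summand all other factors have dimension one. There is a sequence of reflections in $D$, each lowering the dimension of a direct summand of $p$, that makes the core smaller.
\end{lemma}
\begin{proof}
(a) If $\ker b_j\ne\im a_j$, adding a small map $X_j^1\to\ker b_j$ to $a_j$ raises its rank without changing $\mu$. This contradicts the openness of $G\cdot p$ in $\mu^{-1}(0)$. A second padded vertex $l$ in a summand of $j$ would give, through $X_l^1$, vectors of $\ker b_j$ outside $\im a_j$.

(b) Vertices with $\theta_j=0$ are large, so $\theta_k\ne0$. Let $u_j$ be the total multiplicity with which $j\in D\setminus\{k\}$ is joined to $k$. Then $2x_j^0\ge u_jx_k$ and $2x_k>\sum u_jx_j^0$, so $\sum u_j^2<4$. Thus all $u_j=1$, and $D$ has type $A_1$, $A_2$, $A_3$ or $D_4$.

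Let $w\in W_D$ be the element whose inversions are the positive roots $\beta$ with $\beta_k>0$. For these roots $\theta(\beta)=\beta_k\theta_k\ne0$, so we can reflect along a reduced word for $w$. The module $p$ is the sum of its core and of simple modules at the padded vertices. The step belonging to $\beta$ lowers the dimension of the first summand by $\beta_k(2x_k-f_k^0)>0$. Finally, $w$ sends each $e_j$, $j\ne k$, to a simple root, so the other summands end up as padding again.
\end{proof}

\subsection{Rigid modules}
We call $V$ \emph{rigid} if $N_J$ is transitive on $\Omega$ for some quiver set $J$.

\begin{proposition}\label{rigid}
A rigid module with $r\ge2$ has a vertex occurring in all summands, and it is equivalent to an irreducible module.
\end{proposition}
\begin{proof}
Adding vertices of dimension one, each in a single summand, we may assume that every summand contains exactly two vertices of $J$. We use the group $N_J$ in place of $G$, ignore $\gamma$, and allow zero spaces. By Lemma~\ref{core} we reach a state in which all vertices of $J$ are large. There
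\[\dim N_J^0-\dim H^0=\dim V^0=\tfrac12\sum x_j^0f_j^0\ge\dim N_J^0 .\]
So $H^0$ is finite, and $f_j^0=2x_j^0$ whenever $x_j^0>0$. By (P2), all vertices but one, say $c$, are padded. Hence $c$ occurs in all summands and $\theta$ is a multiple of $\omega_c$.

Call the other vertices \emph{legs}. A leg $y$ is \emph{twisted} if, up to dualizing whole summands, both $X_c\otimes X_y$ and $X_c\otimes X_y^*$ occur. If no leg is twisted, $V$ is the representation space of a quiver.

Suppose $x_c>0$. The multiplicities of the legs then satisfy $\sum u_y^2=4$. Some leg is twisted, for otherwise the scalars would lie in $H^0$. So there is just one leg, with two summands of multiplicity one, and Lemma~\ref{double} applies.

Suppose $x_c=0$ and no leg is twisted. The initial quiver is acyclic, because $N_J$ has no invariants. For one choice of sign, $\pm\theta$ lies in the Tits cone, so it is negative on only finitely many positive roots. In an initial state $\theta$ has opposite strict signs at sinks and at sources. Hence reflecting at a suitable sink or source lowers that number. This cannot go on forever, so after some castlings we meet a sink or source with $x_j=f_j$. The determinant is then an invariant, and by~\eqref{proper} we have reached the first entry of Table~\ref{table}.

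Finally, suppose $x_c=0$ and $y$ is twisted. We show that $y$ was never reflected. Then $H$ maps onto $\GL(X_y)$ in the initial state, so $N_{J\setminus\{y\}}$ is transitive on $\Omega$. We can then conclude by induction on the number of vertices of $J$ that occur in more than one summand.

Form the doubled quiver with vertices $j,j^*$ and spaces $X_j,X_j^*$. A point $p$ gives a preprojective module $\tilde p$ for it, and reflection at $j$ becomes reflection at $j$ and $j^*$. In the last state $\tilde p$ is a sum of simple modules at the pairwise nonadjacent vertices other than $c,c^*$. Endomorphisms and $q$ are preserved by reflections, so in the initial state $\tilde p$ has an open orbit in the representation space. The characters trivial on its stabilizer have a basis $\omega,\omega^*$, consisting of the transforms of $\omega_c,\omega_{c^*}$.

The weights $\sigma_1,\sigma_2$ of the irreducible semi-invariants form another basis of this lattice~\cite[\S4]{SK}. The duality $\sigma\mapsto-\sigma^*$ permutes them and is not the identity, so it exchanges them. If $\sigma_1=s\omega+t\omega^*$, then $s^2-t^2=\pm1$. Hence $\{\sigma_1,\sigma_2\}=\pm\{\omega,-\omega^*\}$, and $\theta$ lifts to a positive multiple of $\sigma_1+\sigma_2$.

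We claim that $\tilde p$ stays semistable for both $\sigma_i$, and that exactly one of them is nonzero at each reflected vertex $j$. Since $\omega,\omega^*$ lie in one closed chamber, $\sigma_1$ and $\sigma_2$ have weakly opposite signs at $j$. If both were nonzero, $a_j$ would be injective and $b_j$ surjective, and the reflection could not lower the dimension of a direct summand. The nonzero one has the sign of $\theta_j$, so semistability for it is preserved. Semistability for the other depends only on $a_jb_j$ and on the maps away from $j$, which do not change. This proves the claim.

Just after the last reflection at $y$ we would have $\omega=\omega_c-(\lambda,\cdot)$, with $\lambda\ge0$ vanishing at $y$ and $y^*$. Then
\[\omega(e_y)=u\lambda_c+u'\lambda_{c^*},\qquad\omega^*(e_y)=u'\lambda_c+u\lambda_{c^*},\]
where $u,u'>0$ are the multiplicities of the two kinds of summands at $y$. These two numbers vanish together, contradicting the claim.
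\end{proof}

\subsection{Minimal states}

\begin{lemma}\label{local}
Let $U\otimes X\otimes Y$ be a summand of a state, where $U$ is a product of pure factors and $X$, $Y$ are plain or trivial. If it has a degree other than $\pm1$, then $u\le x+y-2$.
\end{lemma}
\begin{proof}
After dualizing we may assume that its top degree is $d\ge3$. Take $\eta\in X$ and $\zeta\in Y$ of top degree, with homogeneous dual covectors $\eta^*,\zeta^*$. For $\xi\in U$ and $\xi^*\in U^*$ put $\delta=\xi\otimes\eta\otimes\zeta$ and $\delta^*=\xi^*\otimes\eta^*\otimes\zeta^*$.

Since $p$ has degree one, $\delta$ is symplectically orthogonal to $\g g\cdot p$ as soon as $Z\delta$ is orthogonal to $p$ for all $Z\in\g{gl}(X)\oplus\g{gl}(Y)$ of degree $-d-1$. The number of these conditions on $\xi$ is at most the total dimension of the parts of $X$ and $Y$ lying $d+1$ below the top. For $\xi^*$ we get the parts lying $d-1$ below the top. There are at most $x+y-2$ conditions in all. If $u>x+y-2$, we can satisfy them with $\langle\xi,\xi^*\rangle\ne0$. This is impossible because $\g g\cdot p$ is Lagrangian.
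\end{proof}

For the rest of this subsection we assume that no module obtained from $V$ by castlings at its vertices is rigid.

\begin{lemma}\label{pure}
Let a state be obtained from $V$ by reflections in a quiver set $J$. Then all its spaces $X'_j$ are nonzero. If $y\in J$ is pure in this state, then the state can be obtained from $V$ by castlings followed by reflections in $J\setminus\{y\}$.
\end{lemma}
\begin{proof}
By induction on the number of reflections, we may assume that the earlier states have nonzero spaces. Suppose that $X_y'$ has at most one degree.

\emph{Step 1: passage to a tree.} Consider the graph with vertex set $J$ and one edge for each summand meeting $J$. A summand with only one vertex in $J$ ends in a new leaf of dimension one. Let $T$ be the universal cover of the component of $y$. Assign $X_j$ or $X_j^*$ to the lifts of $j$ in such a way that each edge reads $\Hom(X_k,X_l)\otimes U$. Then $T$ is a quiver, with $u$ arrows on each edge, and each $v\in V$ defines a representation $R_v$. A deck transformation either preserves all spaces and arrows or dualizes all of them. Reflection at $j$ becomes reflection at all lifts of $j$.

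The final spaces at finitely many given vertices depend on only finitely many of these reflections. We keep only those, and we work in a finite subtree $Q$ containing the reflected vertices and their neighbors. If $Q$ is Dynkin and all its vertices are reflected, then $Q=T$ and $V$ is its representation space, so $V$ is rigid. Otherwise we can arrange that $Q$ is not Dynkin, if necessary by joining a zero space to an unreflected vertex by a double arrow.

\emph{Step 2: purity.} Let $\Lambda$ be the preprojective algebra of $Q$, with the reversed arrows in degree one. At each vertex, the resulting grading of our modules agrees with that of $\gamma$ up to shift and scale. Reflection functors are restrictions of autoequivalences of the derived category of graded $\Lambda$-modules; see~\cite{BIRS}, \cite[\S5.1]{BKT} and~\cite{MY}. So for each chosen vertex $k$ there is a minimal bounded complex $P^k$ of graded projectives such that
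\[X'_k=\RHom_\Lambda(P^k,R_v)\]
for every $v$ in the $\theta$-semistable locus $V^{ss}$ of $N_J$. Moreover $\Hom(P^k,P^l[i])=0$ for $i\ne0$, and the endomorphisms of $P^k$ of degree zero are scalars.

Write $\C Q\otimes_\Lambda P^k=\bigoplus_dE_d$ according to the degree of the generators. The graded pieces of $X'_k$ are the spaces $\RHom_Q(E_d,R_v)$, and their dimensions do not depend on $v\in V^{ss}$. We claim that such a piece vanishes only if $E_d=0$.

Otherwise, take an indecomposable summand of $E_d$. Its determinant~\cite{Sch} is a polynomial on $V$ that vanishes at $0$ and nowhere on $V^{ss}\supset\Omega$. Hence $V^{ss}=\Omega$. Thus $V^{ss}/\!/N_J$ is affine, homogeneous under $G$, and projective over the cone $V/\!/N_J$. By homogeneity it coincides with its fiber over the origin, so it is a point. Then $\Omega$ has a unique closed $N_J$-orbit. This orbit is $G$-stable, so $V$ is rigid. The claim follows.

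Therefore $X_y'\ne0$. If $k$ is a lift of $y$, only one $E_d$ is nonzero, so $P^k=\Lambda\otimes E^k$ with $E^k$ indecomposable in $D^b(\C Q)$. The same holds for unreflected $k$, with $E^k$ the projective module $P_k$. Since $\Lambda_d\otimes^L-$ is the Auslander--Reiten translate $\tau^{-d}$~\cite{BGL}, for any two such vertices we obtain
\begin{equation}\label{ext}
\Hom(\tau^{-d}E^l,\tau E^k)^*=\Ext^1(E^k,\tau^{-d}E^l)=0\qquad(d\ge0).
\end{equation}

\emph{Step 3: heights.} A regular module $E$ has $\Hom(E,\tau^dE)\ne0$ for some $d>0$, by periodicity in the tame case and by~\cite{Ba} in the wild case. So $E^k$ is a shift of $\tau^{-m}P_{k'}$ for some vertex $k'$ and some $m\in\mathbb Z$. The functional $\langle E^k,\cdot\rangle=\dim X_k'$ lies in the Weyl orbit of $\omega_k$. Hence $k'=k$ and the shift is even. The shift is zero because $\RHom(E^k,R_v)$ is nonzero in degree zero.

Choose a height function $h$ on $T$ that drops by one along arrows, and put $h'(k)=h(k)+2m$. In the Auslander--Reiten component $\mathbb ZQ$, give $\tau^{-m}P_k$ the coordinates $(k,h(k)+2m)$. Reflection at a sink raises its height by two, and reflection at a source lowers it by two. Compositions along sectional paths are nonzero, so there is a nonzero map from $(l,t)$ to $(k,t+\operatorname{dist}(k,l))$; see~\cite{Ha}. Thus~\eqref{ext} gives
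\begin{equation}\label{lip}
|h'(k)-h'(l)|\le\operatorname{dist}(k,l).
\end{equation}

Fix a lift $k$ of $y$. By duality we may assume $m\ge0$. Put $g(l)=h'(k)-\operatorname{dist}(k,l)$. Raising $k$ to height $h'(k)$ requires sink reflections exactly at the vertices where $g>h$. By~\eqref{lip}, these all belong to the finite set of reflected vertices. In particular $h'(k)$ does not depend on $Q$, and $h'$ transforms like $h$ under deck transformations.

\emph{Step 4: castling.} If $h(k)<h'(k)$, there is a sink $l$ with $g(l)>h(l)$, because $g-h$ does not decrease along arrows. It lies over a vertex $j\in J$, and we castle $V$ at $j$. This is possible, since $x_j=f_j$ would make $V$ rigid.

The lifts of $j$ that are sinks go up, and those that are sources go down. Let $l'$ be one of the latter. A deck transformation gives a lift $k'$ of $y$ with $h'(k')+\operatorname{dist}(k',l')\le h(l')-2$. By~\eqref{lip}, $g(l')\le h(l')-2$. Hence $\sum\max(g-h,0)$ strictly decreases.

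After finitely many castlings we have $h(k)=h'(k)$. The element of $W_J$ leading from the new initial state to the given state then fixes $\omega_y$, so it lies in $W_{J\setminus\{y\}}$.
\end{proof}

Consider all states obtained from $V$ by castlings followed by reflections in a quiver set $J$. Such a state is \emph{minimal} if $\dim V^0$ is as small as possible and $J$ is exactly the set of vertices that are not pure. Minimal states exist by Lemma~\ref{pure}.

\begin{proposition}\label{minimal}
In a minimal state, the union $\Gamma$ of $J$ and the padded vertices is a quiver set, and every plain vertex is large.
\end{proposition}
\begin{proof}
Let a summand contain two vertices of $J$, of dimensions $x,y\ge2$, and another plain vertex $k$. Its degrees range over an interval of length at least four. Lemma~\ref{local} gives
\[xy\ge2(x+y-2)\ge2x_k .\]
So $k$ is not padded, and $\Gamma$ is a quiver set by Lemma~\ref{core}(a).

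Let $k$ be small, and suppose that one of its summands contains two other vertices of $\Gamma$. Both have dimension at least two, so neither is padded, by Lemma~\ref{core}(b). But then the inequality above makes $k$ large. Hence $\Gamma\cup\{k\}$ is a quiver set, and Lemma~\ref{core}(b) contradicts minimality.
\end{proof}

\subsection{Modules with only plain vertices}

\begin{lemma}\label{parity}
Let $V$ be the representation space of a star with center $c$, a leg $y$ of multiplicity $n\ge2$, and at least one other leg. Suppose that the other legs all have multiplicity one, or that there is just one other leg, of multiplicity two. Then reflections cannot lead from the initial state to one where $(x_c,x_y)=(2,n)$ and $\theta$ vanishes on the other legs.
\end{lemma}
\begin{proof}
Take another leg $k$, of multiplicity $u_k$. The radical of $\{\ ,\ \}$ contains a vector $\varrho$ supported on $k$ and $y$, with $(\varrho_k,\varrho_y)=(n,\pm u_k)/\gcd(n,u_k)$. The initial $\theta$ vanishes on $\varrho$. The final $\theta$ vanishes on the dimension vector, so the transform $\varrho'$ of $\varrho$ satisfies $n\varrho'_c=2\varrho'_y$. Also $\varrho_y'\equiv\pm\varrho_y \pmod n$. This forces $n=2$, with $\varrho'_c=\varrho_y'$ odd. Therefore
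\[q(\varrho')=\sum_{l\ne c,y}\varrho'_l(\varrho'_l-u_l\varrho'_c).\]
If all $u_l=1$, this number is even, while $q(\varrho)=5$. If $u_k=2$, then $\varrho_k'$ is odd, so the number is odd, while $q(\varrho)=2$.
\end{proof}

\begin{proposition}\label{plain}
Let $V$ be Lagrangian, with $r\ge2$ and all vertices plain. Then some vertex occurs in all summands, and $V$ is equivalent to an irreducible module or to~{\rm(ii)}.
\end{proposition}
\begin{proof}
We are done if we meet a rigid module at any stage. So we take a minimal state.

\emph{There are $r-1$ padded vertices.} We use a trace identity in the manner of~\cite{AVE}. Let $Z$ be a cocharacter of the center of $(H^0)^\circ$. Let $Z_j$ be its traceless part on $X_j^0$, and $t_i$ its mean weight on $V_i^0$. As an $H^0$-module, $\VV^0$ is two copies of $\g g^0/\g h^0$. Comparing the traces of $Z^2$ gives
\[\sum_it_i^2\dim V_i^0+\sum_j(f_j^0-2x_j^0)\tr Z_j^2=0,\]
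so all $t_i=0$. If we extend $Z$ to $X_j^1$ by its mean weight on $X_j^0$, it has trace zero on every $V_i$. Thus the image of $H^\circ$ under the characters $\det_{V_i}$ comes from the groups $\GL(X_j^1)$. These act on disjoint sets of summands, and the claim follows from (P2).

\emph{The graph is a star.} The groups $\GL(X_j^1)$ lie in $H\cap N_\Gamma$ and do not act by scalars on $X_j$. So Lemma~\ref{polar} applies to $N_\Gamma$ in the initial state. Every summand therefore meets $\Gamma$, and we may replace its multiplicity space by a single new plain vertex occurring only there. This creates no vertex common to all summands and does not enlarge the core. Repeating the process if the core can now be lowered, we may assume that the state is still minimal.

If a summand has only one vertex in $\Gamma$, we add its new vertex to $\Gamma$. Then $\Gamma$ is a connected graph with $r$ edges, and there are two possibilities:
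\begin{enumerate}
\item[($\alpha$)] there are $r-1$ padded leaves and one edge without padded vertices;
\item[($\beta$)] there are $r-2$ padded leaves and one padded vertex with two edges.
\end{enumerate}
Unless the two edges in ($\beta$) are parallel, $\Gamma$ is a tree and $V$ is the representation space of a quiver. The core and the padding give $r$ direct summands of $p$ with independent dimension vectors. They are orthogonal for $(\ ,\ )$ and have no homomorphisms between them. In the initial state the Euler form between two of them is thus nonpositive in both orders, with sum zero. So $\{\ ,\ \}$ vanishes on a hyperplane and has rank at most two. Two disjoint edges of a tree would give rank at least four, so the tree is a star. With parallel edges, too, some vertex occurs in all summands.

Let $N$ be the dimension of the summand without padded vertices, or $N=0$ if there is none. The inequality $\dim V^0\le\dim G_s^0+r$ reads
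\begin{equation}\label{count}
\sum_{j\text{ padded}}(x_j^0)^2+N-\sum_{j\text{ not padded}}(x_j^2-1)\le1 .
\end{equation}

\emph{Case $(\beta)$.} Suppose first that the edges are parallel, with multiplicities $u,u'$, and that their other end has dimension $c\ge2$. Each padded leaf, together with its multiplicity space, contributes at least $1$ to~\eqref{count}. The remaining terms add up to
\[\tfrac14(u+u')^2c^2-u^2-u'^2-c^2+3\ge2uu'-1 .\]
So $r=2$ and $u=u'=1$, and Lemma~\ref{double} applies.

If $c=1$ there is no padded leaf, because by Lemma~\ref{core}(a) the space $F_j$ of a padded vertex has more than one degree. If the edges are not parallel there is none either, because $\Gamma$ is a star. In these cases $r=2$. The padded vertex, of core dimension $x$, has $F=A\oplus B$ with $a+b=2x$ and $a\ge b$. Each of $A$, $B$ is a product of at most two large vertices that occur nowhere else.

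Suppose $x\ge2$. A single large vertex has dimension at most $x/2$, so $A$ consists of two vertices of dimension at least two. They contribute at most $a^2/4+2$ to the last sum in~\eqref{count}. If $B$ is of the same kind, we get $ab\le10$, which is absurd. Otherwise $xb\le5b^2/4+2$. For $b\ge2$ this contradicts $x\ge2b$. For $b=1$ it gives $a\in\{3,5\}$, which is not composite. Hence $x=a=b=1$. Then either Lemma~\ref{double} applies, or the quiver has type $A_3$ and $V$ is rigid.

\emph{Case $(\alpha)$.} Let $c$ be the dimension of the center and $u_k$ the multiplicities of the padded leaves, so that $2x_k^0=cu_k$. By Lemma~\ref{core}(a), the graded dimension of the center is divisible by $t+t^{-1}$. Hence $c$ is even. Let $y\ge u$ be the dimensions of the other two factors of the last summand. Then $y\le cu/2$, and~\eqref{count} and the largeness of the center give
\[\sum_k\bigl(u_k^2(\tfrac14c^2-1)+1\bigr)+E\le c^2,\qquad \tfrac12c\sum_ku_k^2+yu\ge2c,\]
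where $E=cyu-y^2-u^2+2\ge c$.

Suppose $c\ge4$. The first inequality forces all $u_k=1$. The two together give $E\le3c^2/4$ and $E\le cyu/2$. The latter says that $y(cu/2-y)\le u^2-2$, so $u\ge2$ and $cu/2-y\le u-1$. But then
\[E\ge\tfrac14c^2u^2-(u-1)^2-u^2+2\ge c^2-3>\tfrac34c^2 .\]
So $c=2$, $y=u$, $E=2$, and there are at most two padded leaves.

For a padded leaf $k$, the operator $a_kb_k$ has degree two. Hence it equals $e\otimes A_k$, with $e\in\g{sl}_2$ nilpotent and $A_k\in\GL_{u_k}$. The ratios of the eigenvalues of $A_k$ are invariants of the orbit $G\cdot p$. On the other hand, the moment map sees the $A_k$ only through one linear combination of their traces. Since $G\cdot p$ is open in $\mu^{-1}(0)$, either all $u_k=1$ or there is a single padded leaf, with $u_k=2$. Lemma~\ref{parity} excludes $y\ge2$. So $y=1$, and the largeness of the center forces the second alternative.

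Order the vertices as simple leg, center, double leg. The core has dimension vector $(1,2,2)$, with $q=-1$, and the padding is a multiple of $(0,0,1)$. These two orthogonal vectors are a basis of the lattice $\ker\theta$. Let $\beta$ and $\nu$ be their transforms in an initial state. After castling a leg we may assume that the center is a sink or a source. Then $\varrho=(2,0,-1)$ lies in the radical of $\{\ ,\ \}$, so $\varrho=s\beta+t\nu$ with $t^2-s^2=5$. Thus $|s|=2$ and $|t|=3$.

Write $\beta=(b,z,d)$ and $\ell=b+2d$. From $(\varrho,\beta)=-2s$ we get $|2b-d|=2$, and $q(\beta)=-1$ becomes
\[\ell^2-5z\ell+5z^2=-9 .\]
Castling the center replaces $z$ by $\ell-z$, and castling both legs replaces $\ell$ by $5z-\ell$. So we can arrange $2z\le\ell\le5z/2$, whence $z^2\le9\le5z^2/4$. This gives $\beta=(2,3,2)$ and $\nu=(2,2,1)$. The dimension vector is $\beta+k\nu$ with $k\ge1$. Castling the simple leg gives $(1,2k+3,k+2)$, which is~(ii).
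\end{proof}

\subsection{The general case}
Call a vertex \emph{symplectic} if it is $\Sp(U)$, $u\ge4$, and all its occurrences are $U$. The \emph{complexity} of $V$ is the number of occurrences of vertices that are not plain, counted once for symplectic vertices and twice for the others.

Let $V$ have minimal complexity in its equivalence class, and suppose that the class contains no irreducible module. By Proposition~\ref{plain} we may assume that the complexity is positive. By Proposition~\ref{rigid} we can pass to a minimal state, which we now fix. The minimality of the complexity has the following consequence. If $\GL(U)$ acts on one or several occurrences $U$, $U^*$ of a vertex that is not plain, then
\begin{equation}\label{noenl}
\GL(U)\text{ does not preserve }\Omega .
\end{equation}
By Lemma~\ref{polar}, there are therefore no padded vertices.

Fix an occurrence $U$ of a vertex $G_j$ that is not plain. Let $B=\GL(U)$ act on all occurrences $U$, $U^*$ of $G_j$. If $U\cong U^*$, we may choose in each summand which of the two it is. Enlarge $G$ to a group $\hat G$ with only plain vertices: one of them is $B$, and every other occurrence of a vertex that is not plain becomes a new vertex.

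Let $S\subset B$ be the image of the stabilizer $\hat G_p$. It is the same in the initial state, and $\hat G_p$ commutes with $\gamma$. Every $B$-equivariant map $B/S\to Y$ onto a homogeneous space gives a $\hat G$-equivariant map $\psi\colon\hat G\cdot v\to Y$. In particular, $G_j$ has a dense orbit on $Y$.

\begin{lemma}\label{divisor}
Suppose that $Y$ contains a nonempty $G_j$-invariant divisor $D$. Then $\Omega=\psi^{-1}(Y\setminus D)$, all occurrences of $G_j$ are $U$ or $U^*$, and all other vertices are plain. If $Y=\mathrm{Gr}(k,U)$, then $G_j$ occurs in every summand.
\end{lemma}
\begin{proof}
The $G$-stable divisor $\psi^{-1}(D)$ misses $\Omega$, so it equals $\hat G\cdot v\cap\{\Delta=0\}$. Hence the factors of $\hat G$ other than $B$ preserve $\Omega$, and~\eqref{noenl} gives the assertions on the vertices. We also see that $\hat G\cdot v$ has a complement of codimension at least two.

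Let $Y=B/P$ be a Grassmannian, with $S\subset P$. The set $Y\setminus D$ is an affine orbit, so $G_j\cap P$ is reductive and lies in a Levi subgroup $M$ of $P$. The group $G_j\cap P$ is transitive on $P/S$. Its stabilizer there is the image of $H$, so $P/S$ is affine. Thus $P=MS$ and $M\cap S$ is reductive.

Now let $\hat G\times\GL_{u-k}$ act on $V\oplus\Hom(\C^{u-k},U)$. By the above, the pairs $(v',\phi)$ with $v'\in\hat G\cdot v$ and $\psi(v')\oplus\im\phi=U$ form one orbit, with reductive stabilizer. Its complement has only one component of codimension one. So this module is Lagrangian, and all its vertices are plain. By Proposition~\ref{plain} some vertex occurs in all its summands, and this vertex can only be $B$.
\end{proof}

We shall combine this lemma with the following remark. If $\VV$ has only the degrees $\pm1$, then the parts of $\g g$ of degree at least two annihilate $p$. They vanish by (P3), so $J=\emptyset$ and the state is initial.

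Write the part of $\VV$ on which $B$ acts as $\Hom(F,U)\oplus\Hom(U,F)$. If $f\le u$, Lemma~\ref{local} shows that it has only the degrees $\pm1$. Then $F=F_+\oplus F_-$, and $p$ has components
\[p_+\colon F_+\to U,\qquad p_-\colon U\to F_-,\qquad\text{with composite }\beta=p_-p_+ .\]
At points of degree one the moment map has components only at the vertices of $J$, and these depend on $p_\pm$ only through partial traces of $\beta$. A summand contributes to both $F_+$ and $F_-$ exactly when it contains a vertex of $J$. Otherwise it is unchanged from the initial state.

\begin{lemma}\label{sp}
Every symplectic vertex has $f>u$.
\end{lemma}
\begin{proof}
Suppose $f\le u$, and regard $p_\pm$ as a map $F_+\oplus F_-^*\to U$ with image $W$. The $\Sp(U)$-orbit of $p$ is closed, so $W$ is nondegenerate. The map is injective: otherwise a perturbation of rank one into $W^\perp$ would raise its rank without changing the Gram matrix. Hence the Pfaffian $\Pf$ of the Gram matrix is nonzero at $p$. If no summand of $G_j$ meets $J$, then $V=U\otimes F$ by~\eqref{proper}. This is irreducible for $\Sp(U)\times\SL(F)$, contrary to assumption. So some summand of $G_j$ meets $J$.

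By Lemma~\ref{divisor} and the remark above, $S$ preserves no proper nonzero subspace of even dimension in $U$ or $U^*$, for any choice of the action of $B$. Apply this to the images of the graded pieces of the summands, and to sums of two such images from different summands. It follows that $G_j$ occurs in only one summand and that $f_\pm$ are odd. As $\Pf\ne0$, the rank $\rho$ of $\beta$ is positive. Put $K_+=\ker\beta$ and $K_-=\ker\beta^t$. If $\rho=1$, these spaces have even dimension, so they vanish. Then $B\cdot p=\Sp(U)\cdot p$, contrary to~\eqref{noenl}. Hence $\rho\ge2$.

The Gram matrix consists of $\beta$ and two skew forms $\omega_+$ on $F_+$ and $\omega_-$ on $F_-^*$. Let $\mathcal P$ be the set of pairs $(\omega_+,\omega_-)$ for which $\Pf\ne0$, with $\beta$ fixed. All of them occur on $B\cdot p$, and $\Pf$ is not constant on $\mathcal P$. The determinant is nontrivial on $B_p^\circ$, so $B\cdot p$ has no nonconstant units. Hence $\Pf=0$ defines a nonempty divisor in the $B$-orbit of $(\im p_+,\ker p_-)$.

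By Lemma~\ref{divisor}, all other vertices are plain, and the image $\Sigma$ of $\hat G_p$ in $\GL(F_+)\times\GL(F_-)$ is transitive on $\mathcal P$. By Witt's theorem its stabilizer there is the image of $H$, which is reductive. If $\rho\ge3$, then splitting off a block of rank two from $\beta$ gives a point of $\mathcal P$ where $\omega_+$ has corank at least three. This contradicts transitivity, so $\rho=2$.

Now $\Pf=\langle\beta v_+,v_-\rangle$, where $v_\pm$ is the vector of subpfaffians of $\omega_\pm$. On $\mathcal P$, the vector $v_\pm$ spans the radical of $\omega_\pm$, and the restriction of $\omega_\pm$ to $K_\pm$ has a radical line $\C z_\pm$. So $\Sigma$ is transitive on the product of $P(K_+)\times P(K_-)$ with the set of pairs of distinct lines in $\im\beta\cong\C^2$. Since $k_\pm$ are odd, a Levi factor of $\Sigma$ contains $\SL_2\times\SL(K_+)\times\SL(K_-)$, by the classification of transitive actions on projective spaces~\cite{On}. The unipotent radical of $\Sigma$ is a submodule of
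\[\Hom(F_+/K_+,K_+)\oplus\Hom(F_-^*/K_-,K_-).\]
It is not zero, for otherwise the condition that $v_+$ lie in an invariant complement of $K_+$ would be invariant. It contains neither of the two summands, for otherwise the stabilizer would have the transvections along $z_+$ or $z_-$ in its unipotent radical. So it is the graph of an isomorphism between them. This forces $k_\pm=1$ and imposes one relation on the center of the Levi factor. Thus $\dim\Sigma\le7$, while $\dim\mathcal P=6$.

We have $f=6$, and $F$ is a single vertex: if $F=\C^2\otimes\C^3$, only the trace of $\beta$ would be constrained, and $\rho$ would be $3$. By Lemma~\ref{polar} and~\eqref{noenl}, $H$ acts on $U$ with finite kernel, modulo the elements acting trivially on $V$. It contains $\Sp(W^\perp)$ and acts on $W$ through a group of dimension at most one. Hence $r=2$ and $(H\cap G_s)^\circ=\Sp(W^\perp)$.

Let the second summand be $\C^6\otimes F'$, where $F'$ is a product of large vertices of dimensions $n_i$. Equation~\eqref{dim} becomes
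\[6f'-\sum(n_i^2-1)=21.\]
With at most one vertex we have $f'\le3$, and the left side is $6$, $9$ or $10$. For $F'=\C^2\otimes\C^2$ it is $18$. For the other products with $f'\le9$ it is at least $25$, and for $f'\ge10$ it is at least $2f'+2$. This is a contradiction.
\end{proof}

\emph{Counting dimensions.} To evaluate~\eqref{dim}, we distribute the dimension $N$ of each summand among its vertices, ignoring vertices of dimension one. If the summand has one or two vertices, each receives the share $N/2$. If it has more, we call it \emph{thick}, and a factor of dimension $n$ receives $\min(N/2,n^2-1)$. A vertex that receives $n^2-1$ in this way is \emph{saturated}. All factors of a thick summand, except possibly the largest, are saturated.

An elementary estimate shows that the remainder of a thick summand is $-1$ for the dimensions $(n,n,2)$, zero for $(3,2,2)$, and positive otherwise. It is at least $3$ if no factor has dimension two. We charge each remainder $-1$ to a vertex that the summand shares with another summand. Let the \emph{surplus} $\sigma_j$ be the sum of the shares of $j$, minus its charges, minus $\dim G_j$. Then
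\begin{equation}\label{shares}
\dim V-\dim G_s=\sum\sigma_j+\sum(\text{nonnegative remainders}).
\end{equation}
A large plain vertex that is not saturated has $\sigma_j=1+x_j(f_j-2x_j)/2\ge1$. A saturated vertex has $\sigma_j\ge0$. It has $\sigma_j\ge s-1$ if it receives $s$ from a further summand not of type $(n,n,2)$, and $\sigma_j\ge1$ if it lies in a further summand of that type.

A \emph{pencil vertex} is a vertex $\SL_n$, $n\ge5$ odd, with the following properties. For $U=\Lambda^2\C^n$ or its dual we have $(f_+,f_-)=(2,0)$. All its other occurrences are $\C^n$ or $(\C^n)^*$, with total multiplicity $f'\ge2$.

\begin{lemma}\label{other}
Let $G_j$ be neither plain nor symplectic, and let the summands containing it have total dimension at most $2\dim G_j+2$. Then $G_j$ is a pencil vertex, or $V$ is equivalent to {\rm(iii)} or {\rm(iv)}.
\end{lemma}
\begin{proof}
Choose an occurrence $U$ on which $G_j$ acts neither as $\SL(U)$ nor as $\Sp(U)$, if possible one that is not in~\eqref{grass}. Then $uf\le u(u-1)+2$, so $f<u$. The map $p_+$ is injective, for otherwise a perturbation with values in $\ker p_-$ would raise its rank without changing $\beta$. Likewise $p_-$ is surjective.

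Suppose that $f_+>0$ and that $\mathrm{Gr}(f_+,U)$ has an invariant divisor. By Lemma~\ref{divisor} and the remark following it, the state is initial. By~\eqref{proper}, $V=\Hom(F_+,U)$, which is irreducible for $G_j\times\SL(F_+)$. This is excluded, and the same argument applies to $F_-$. Hence either $U=\C^{16}$ with $f_\pm\le1$, or $U=\Lambda^2\C^n$ with $n$ odd and $f_\pm\le2$. Here we used that $f\le5$ by hypothesis. The occurrences of $G_j$ other than $U$, $U^*$ can only be $\C^n$ or $(\C^n)^*$.

Let $F_-=0$. For $\Spin_{10}$, the orbit of $p_+$ is not closed, which contradicts (P1). For $\Lambda^2\C^n$ and $f=1$, the move (S) lowers the complexity. For $f=2$ we get a pencil vertex, because the stabilizer of $p$ in $G_j$ is reductive; see \S\ref{examples}. The case $F_+=0$ is dual.

Let $f_\pm>0$. The $B$-orbit $Y$ of $(\im p_+,\ker p_-)$ has a dense $G_j$-orbit. Its dimension is at least $f_+(u-f_+)+f_-(u-f)$, with equality only if $\beta=0$. For $f\ge3$, comparing dimensions leaves only $n=5$, $f=3$, $\beta=0$. Up to duality, $Y$ then consists of a line $[\xi]$ in $U$ and a pencil in $\xi^\perp$. The pencils on which $\eta\mapsto\langle\xi^2,\eta^2\rangle$ degenerates form an invariant divisor. Its complement contains both generic pencils and pencils with a common kernel. This contradicts Lemma~\ref{divisor}.

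So $f_\pm=1$. Write $p_+=\xi$ and $p_-=\eta$. The invariants $\langle\xi,\eta\rangle$ and $\langle\xi^2,\eta^2\rangle$ exclude a dense orbit if $\beta\ne0$. For $n\ge7$, the invariants $\tr(\xi\eta)^2$ and $\tr(\xi\eta)^3$ exclude it if $\beta=0$. Thus $U$ is $\Lambda^2\C^5$ or $\C^{16}$, and $\beta=0$. It follows that $F$ is a single vertex $c\in J$ of dimension two. By Lemma~\ref{divisor}, $G_j$ has no other occurrence and all other vertices are plain.

The $G_j$-orbit of $p$ has dimension at most $2u-2$. So by~\eqref{dim}, the dimension of the remaining summands exceeds that of the groups $G_l$, $l\ne j,c$, by at most $2$. Distribute these summands as above, charging to $c$ whenever possible. A summand $\C^2$ at $c$ contributes $2$, and so does a summand of type $(n,n,2)$. Any other summand at $c$ contributes at least $3$, and any further summand contributes a positive amount. Hence $r=2$, and the second summand is $\C^2$ or has type $(n,n,2)$.

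In the latter case, at most one of its two other vertices lies in $J$. So $V$ is the representation space of a star with center $c$, one of whose legs is $U$. By \S\ref{examples}, the scalars of $B$ act on $p$ in the same way as a torus of $G_j$. Hence $\theta$ vanishes at $U$, which contradicts Lemma~\ref{parity}. In the former case $J=\{c\}$, and reflecting back at $c$ gives (iii) or (iv).
\end{proof}

\begin{proof}[End of the proof of Theorem A]
By Lemmas~\ref{sp} and~\ref{other}, we may assume that every vertex that is not plain is of one of three kinds: a symplectic vertex with $f>u$, a pencil vertex, or a vertex whose summands have total dimension greater than $2\dim G_j+2$.

We modify the shares at pencil vertices. In a summand containing $\Lambda^2\C^n$, the vertex of dimension two, if there is one, receives $3$ and counts as saturated. The pencil vertex receives the rest. If $f'=2$, we treat its other summands in the same way. A pencil vertex then has $\sigma_j\ge n-5$ if $f'=2$, $\sigma_j\ge1/2$ if $f'=3$, and $\sigma_j>1$ if $f'\ge4$. Now all terms in~\eqref{shares} are nonnegative, and their sum is at most $1$ by~\eqref{dim}.

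A vertex of the third kind that is not saturated has $\sigma_j>1$. If it is saturated through a factor on which it is not the full special linear group, then $\sigma_j\ge4$. Otherwise it has another occurrence, of dimension at least three, and its surplus and the remainder of that summand add up to at least $2$. So there are no vertices of the third kind.

A pencil vertex with $f'=3$ has a summand $\C^n$ with remainder $n/2$, or a neighbor of dimension three with surplus at least $1$. Both are impossible. So a pencil vertex has $f'=2$ and $n=5$, and its two summands contain distinct vertices of dimension two. A further summand at either of these vertices would contribute at least $2$. Hence $r=2$, all degrees are $\pm1$ by Lemma~\ref{local}, and the state is initial. By \S\ref{examples}, $V$ is the module (v).

It remains to exclude the case in which all vertices that are not plain are symplectic. Each of them is then unsaturated and has $f=u+1$, since otherwise $\sigma_j\ge2$. Take one of them, and a summand in which its multiplicity is odd. If that summand were thick or had only one vertex, its remainder would exceed $1$. So it joins the symplectic vertex to a plain vertex of odd dimension $y\ge3$. This plain vertex is not saturated. Its surplus must be $1$, so its total multiplicity is $2y$, and all other terms in~\eqref{shares} vanish.

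Consequently no summand has just one vertex or has type $(n,n,2)$. Thick summands have type $(3,2,2)$ with $y=3$, and each of the other plain vertices occurs only in one of these. Two symplectic vertices cannot share a summand, since $f=u+1$ for both would force a summand with one vertex. So a symplectic vertex is joined to the vertex of dimension $y$ by $k$ summands, where $u+1=ky$ and $ku\le2y$. This gives $k=1$ and $y=u+1\ge5$. There are then no thick summands, so $y-1$ divides $2y$, which is absurd.
\end{proof}

\section{Proof of Theorem B}

If a compact semisimple group is transitive on $L$, then $\pi_1(L)$ is finite. Conversely, let a compact connected group $K$ be transitive on $L$. Then $L$ fibers over the torus $L/[K,K]$ with connected fibers. If $b_1(L)=0$, this torus is a point. So (a) and (b) are equivalent.

Let a compact semisimple group $K$ act on $P(V)$. After passing to a cover, it acts unitarily on $V$. By~\cite[Theorems 1 and 2]{BG}, it has a Lagrangian orbit if and only if $K^\C$ has an open Stein orbit in $P(V)$, and the Lagrangian orbit is then the zero set of the moment map. The condition on $K^\C$ says precisely that $V$ is a Lagrangian module. At a point of $L(V)$ the norm is minimal along the $K^\C$-orbit, so the moment map vanishes there. Hence the Lagrangian orbit is $L(V)$.

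Maximal compact subgroups are conjugate, and any two $K$-invariant norms differ by a $K$-equivariant automorphism of $V$. So $L(V)$ is well defined up to congruence. It does not change under the move (E), since a norm adapted to the larger group can be used for both groups. The equivalence of (a) and (c) now follows from Theorem~A. \qed

\begin{proof}[Proof of Corollary C]
Let $\tilde L$ be a compact homogeneous Lagrangian submanifold of $\C H^{n+1}$ or $\C^{n+1}$. The isometries preserving it form a compact group, which fixes a point. Thus $\tilde L$ lies in a geodesic sphere. The Hopf vector field is obtained by applying the complex structure to a normal field of $\tilde L$, so it is tangent to $\tilde L$. Hence $\tilde L$ is the preimage of a homogeneous Lagrangian submanifold $L$ of $\C P^n$. Conversely, every such preimage is homogeneous and Lagrangian. The Hopf bundle is flat over $L$, so $b_1(\tilde L)=b_1(L)+1$, and Theorem~B applies.
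\end{proof}

\end{document}
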